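# Local Theory of Frames and Bases in $\ell_p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We carry the local theory of frames from Hilbert space to $\ell_p$ and find that it changes at $p=2$. For $1\le p\le 2$ we prove a restricted invertibility theorem at full rank: a bounded operator from $\ell_p^m$ into $L_p$ that is bounded below on some $k$-dimensional subspace is bounded below on $k-\epsilon m$ of the coordinates, with polynomial, dimension-free constants. Hence every $\ell_p$-frame of bounded redundancy for an $n$-dimensional subspace of $L_p$ contains $(1-\epsilon)n$ vectors equivalent to the unit vector basis of $\ell_p$. We also settle, for $p<2$, Casazza's question about separated sequences. For $p>2$ the frame theorem is false: given $\delta>0$, there are uniformly good frames of $2n$ vectors in $\ell_p^n$ in which every $\delta n$ vectors have Riesz constant at least a power of $n$. For separated sequences with $p>2$ we obtain a dimension-free theorem under a localization hypothesis, and a bound logarithmic in $n$ for all bases.

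## 1. Introduction

Casazza [4] showed that a good frame for an $n$-dimensional Hilbert space contains $(1-\epsilon)n$ vectors forming a Riesz sequence with constant independent of $n$. He proved the same for a separated Hilbertian sequence of $n$ vectors, and asked whether that result has a counterpart in $\ell_p$. The theorems of Bourgain and Tzafriri [3] provide some small proportion of the vectors, for $p<2$ under an extra hypothesis. In Hilbert space one reaches the proportion $1-\epsilon$ by projecting away from the vectors already chosen and repeating. As [4] points out, the required projections may be missing in $\ell_p$. The Hilbert space results have since been sharpened [14, 17, 19], but we know of no version for $1<p<\infty$, $p\ne2$.

We will show that the frame theorem of [4] holds in $\ell_p$ **if and only if $p\le 2$** (Theorems 4.1 and 5.1). The positive half comes from a general principle, Theorem 2.1, which selects almost as many columns of an operator as its numerical rank allows. It also shows that, for $p\le2$, a well complemented subspace of $\ell_p^m$ of proportional dimension is a copy of $\ell_p$ up to codimension $\epsilon m$.

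For separated sequences with $p<2$, the literal analogue of Casazza's theorem is false, even with a lower bound on all signed sums. It becomes true when separation is imposed on blocks of vectors, a condition equivalent to his when $p=2$. For $p>2$ our answer to this part of his question is incomplete. Ordinary separation suffices for localized sequences, including all sparse ones. For general bases we lose a factor $(\log n)^{2/p}$.

Our Hilbert space input is the following case of [17, Theorem 2].

**Theorem 1.1 (Spielman and Srivastava).** *Let $P$ be an orthogonal projection of rank $k$ on $\ell_2^m$ and let $0<\theta<1$. There is a set $\sigma$ with $|\sigma|\ge\lfloor\theta^2k\rfloor$ such that $\|Px\|_2\ge(1-\theta)\sqrt{k/m}\,\|x\|_2$ for all $x$ supported on $\sigma$.*

Several earlier ideas enter the proofs. Selection by counting, followed by a change of density, is the pattern of the fixed-proportion theorems in [3, 10]. The change of density is Maurey's [13]. Nearly full lower $\ell_1$-estimates were obtained by counting in [18, 5] and in Vershynin's coordinate volume ratio theorem [20], which is the closest predecessor of our case $p=1$. Section 3 localizes the sampling method of [2] (see also [21]), using the $p$-norm perceptron [6] and a cutoff in the manner of Sjöstrand [16]. Tree-supported vectors like those of Section 5 were used by Guruswami, Manohar and Mosheiff [7] to study kernels of sparse matrices. See [9] for column selection in sparse matrices when $p=2$. Our example was also suggested by the dependence on $p$ of the interpolation densities in Bergman spaces [15].

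## 2. Restricted Invertibility at Full Rank

Scalars are real, and $q$ is the exponent conjugate to $p$. For $\sigma\subset[m]=\{1,\dots,m\}$, we write $\mathbb R^\sigma$ for the vectors supported on $\sigma$ and $R_\sigma$ for restriction to $\sigma$. The space $L_p^m$ is $\mathbb R^m$ with the uniform probability measure. Our bounds for operators into $\ell_p^N$ do not depend on $N$, so they apply to operators into $L_p$.

A sequence $(f_i)$ has **lower estimate $a$** and **upper estimate $L$** if
$$a\|x\|_p\le\Big\|\sum_i x_if_i\Big\|\le L\|x\|_p\quad\text{for all }x.$$
It is then an **$\ell_p$-Riesz sequence** with constant $L/a$. The operator $Tx=\sum x_if_i$ is its **synthesis operator**.

For $1\le p\le2$ and $T:\ell_p^m\to\ell_p^N$, put
$$s_k(T)=\inf_{\operatorname{codim}F<k}\ \sup_{0\ne x\in F}\frac{\|Tx\|_p}{m^{1/p-1/2}\|x\|_2}.$$
These normalized Gelfand numbers are at most $\|T\|$. For $p=2$ they are the singular values.

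**Theorem 2.1.** *There is a universal constant $c>0$ with the following property. Let $1\le p\le2$, let $T:\ell_p^m\to\ell_p^N$ have norm at most $1$, and let $1\le k\le m$ and $0<\epsilon<1$. Then there is $\sigma\subset[m]$ with $|\sigma|\ge k-\epsilon m$ such that*
$$\|Tx\|_p\ge c\,s_k(T)^3\epsilon^4\,\|x\|_p\qquad(x\in\mathbb R^\sigma).$$

We need three lemmas.

**Lemma 2.2.** *If $P$ is an orthogonal projection of rank $k$ on $\ell_2^m$ and $0<\epsilon<1$, there is $\sigma$ with $|\sigma|\ge k-\epsilon m$ and $\|Px\|_2\ge\frac\epsilon4\|x\|_2$ on $\mathbb R^\sigma$.*

*Proof.* We may assume $k>\epsilon m$. If $\epsilon m\ge2$, use Theorem 1.1 with $\theta^2=1-\epsilon m/(2k)$. Otherwise choose $k$ vectors $Pe_i$, $i\in\sigma$, spanning the largest volume. By Cramer's rule, every $Pe_j$ is a combination of them with coefficients in $[-1,1]$. So every $z$ in the range of $P$ satisfies
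$$\|z\|_2^2=\sum_j\langle z,Pe_j\rangle^2\le mk\sum_{i\in\sigma}\langle z,Pe_i\rangle^2.$$
The least singular value of $P|_{\mathbb R^\sigma}$ is therefore at least $1/m>\epsilon/2$. ∎

The next lemma is a form of Maurey's factorization theorem.

**Lemma 2.3.** *Let $0<\theta\le1$ and $M>0$. Let $\mathcal U$ be a nonempty convex set of nonnegative functions on a finite probability space, with $\int u^\theta\le M$ for all $u\in\mathcal U$. Then there is $w>0$ with $\int w^\theta\le2M$ and $\int uw^{\theta-1}\le M$ for all $u\in\mathcal U$.*

*Proof.* Let $u_0$ maximize $\int(u+M^{1/\theta})^\theta$ on the closure of $\mathcal U$, and put $w=u_0+M^{1/\theta}$. Then $\int w^\theta\le2M$. Differentiating along the segment from $u_0$ to $u$ gives
$$\int uw^{\theta-1}\le\int u_0w^{\theta-1}\le\int u_0^\theta\le M.\qquad∎$$

A set $\mathcal A\subset\mathbb R^I$ **shatters** $\tau\subset I$ if there is $h\in\mathbb R^\tau$ such that, for every partition $\tau=\tau_+\cup\tau_-$, some $y\in\mathcal A$ has $y_i\ge h_i+1$ on $\tau_+$ and $y_i\le h_i$ on $\tau_-$.

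**Lemma 2.4 (Haussler and Long [8]; see also [20, Section 2]).** *Let $\Gamma$ consist of $Q$ consecutive points of a translate of $\mathbb Z$, and let $|I|=n$. If $\mathcal A\subset\Gamma^I$ shatters no set with more than $r$ elements, then $|\mathcal A|\le\sum_{l\le r}\binom nl(Q-1)^l$.*

*Proof of Theorem 2.1.* Put $s=s_k(T)$, which we may assume positive. After rescaling, regard $T$ as a contraction from $L_p^m$ into $L_p(\mu)$, where $\mu$ is uniform on $[N]$. Then every subspace of codimension less than $k$ contains $x\ne0$ with $\|Tx\|_{L_p}\ge s\|x\|_{L_2}$. Below, $C$ denotes universal constants.

**Step I: A change of density.** Let $\mathcal U$ consist of the finite sums $u=\sum_j(Tx_j)^2$ with $\sum_j\|x_j\|_{L_2}^2\le1$. Khintchine's inequality gives
$$\int u^{p/2}\,d\mu\le2^p\,\mathbb E\Big\|T\sum_j\pm x_j\Big\|_{L_p}^p\le4.$$
Let $w_0$ be the function given by Lemma 2.3 with $\theta=p/2$ and $M=4$. The function $\sum_i(Te_i)^2$ belongs to $\mathcal U$. Set
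$$w=w_0+\sum_i(Te_i)^2,\qquad Z=\int w^{p/2}d\mu\le12,$$
$$d\nu=Z^{-1}w^{p/2}d\mu,\qquad Vx=Z^{1/p}w^{-1/2}Tx.$$
Then $\|Vx\|_{L_p(\nu)}=\|Tx\|_{L_p(\mu)}$. With $b=12$ and $v_i=Ve_i$, we also have
$$\|V:L_2^m\to L_2(\nu)\|\le b,\qquad\sum_iv_i^2\le b^2\ \text{ pointwise}.\tag{2.1}$$

Since $\|Vx\|_{L_2}\ge\|Vx\|_{L_p}$, the $k$-th singular value of $V:L_2^m\to L_2(\nu)$ is at least $s$. Apply Lemma 2.2 to the projection onto the first $k$ right singular vectors. We obtain $\sigma_1$ with $|\sigma_1|\ge k-\epsilon m$ and
$$\|Vx\|_{L_2}\ge\lambda\|x\|_{L_2}\quad(x\in\mathbb R^{\sigma_1}),\qquad\lambda=s\epsilon/4.$$

**Step II: A lower estimate in $L_1$.** Let $W$ be the restriction of $V$ to $\mathbb R^{\sigma_1}\subset L_2^m$. The symmetric matrix $G=W^*W$ is at least $\lambda^2I$. For $y\in\mathbb R^{\sigma_1}$ put $\varphi_y=WG^{-1}y$, so that $W^*\varphi_y=y$. By (2.1), at each point $\omega$ we have $\varphi_y(\omega)=\sum_ic_i(\omega)y_i$, where $\sum_ic_i(\omega)^2\le b^2/\lambda^4$.

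Let $Q=\lceil e^3/\epsilon\rceil$ and $\Gamma=\{-\frac{Q-1}2,-\frac{Q-3}2,\dots,\frac{Q-1}2\}$. Choose $y$ uniformly from $\Gamma^{\sigma_1}$, and put $a=Qb/(2\lambda^2)$. Then $\mathbb E\varphi_y(\omega)^4\le3a^4$, and Hoeffding's inequality gives
$$\mathbb P(|\varphi_y(\omega)|>ta)\le2e^{-t^2/2}.$$
Let $\psi_y=\varphi_y1_{\{|\varphi_y|\le ta\}}$ and $z_y=W^*\psi_y$. By Cauchy–Schwarz and (2.1),
$$\mathbb E\|y-z_y\|_{L_2}^2\le b^2\,\mathbb E\|\varphi_y-\psi_y\|_{L_2}^2\le3a^2b^2e^{-t^2/4}.$$
Choose $t$ to make the right side equal to $\epsilon^2/128$. Since $a\le Cs^{-2}\epsilon^{-3}$, we have $t\le C(s\epsilon)^{-1/2}$, and hence
$$\|\psi_y\|_\infty\le\Lambda:=ta\le Cs^{-5/2}\epsilon^{-7/2}.$$

Put $\eta=\epsilon^2/4$. By Markov's inequality, for at least half of all $y$ the set of coordinates where $|y-z_y|>1/4$ has at most $\eta m$ elements. There are at most $(e/\eta)^{\eta m}\le e^{\epsilon m}$ subsets of $[m]$ with at most $\eta m$ elements. So one such set $B$ is the exceptional set for at least a fraction $\frac12e^{-\epsilon m}$ of all $y$. Let $I=\sigma_1\setminus B$, and let $\mathcal A\subset\Gamma^I$ consist of the restrictions of these $y$.

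Let $\tau$ be a largest set shattered by $\mathcal A$, and put $j=|I|-|\tau|$. If $j>\epsilon m$, Lemma 2.4 yields
$$\tfrac12e^{-j}<\frac{|\mathcal A|}{Q^{|I|}}\le\binom{|I|}{j}Q^{-j}\le\Big(\frac{em}{jQ}\Big)^j\le e^{-2j},$$
which is impossible because $j\ge1$. Thus $|\tau|\ge k-3\epsilon m$.

Let $x\in\mathbb R^\tau$. By shattering, there are $y^+,y^-$ with exceptional set $B$ such that $x_i(y_i^+-y_i^-)\ge|x_i|$ on $\tau$. Therefore
$$\tfrac12\|x\|_{L_1}\le\langle x,z_{y^+}-z_{y^-}\rangle_{L_2^m}=\int Vx\,(\psi_{y^+}-\psi_{y^-})\,d\nu\le2\Lambda\|Vx\|_{L_1}.$$
With $K=4\Lambda$, this says
$$\|x\|_{L_1}\le K\|Vx\|_{L_1}\qquad(x\in\mathbb R^\tau).\tag{2.2}$$
For $p=1$ we take $\sigma=\tau$ and omit the next step.

**Step III: From $L_1$ to $L_p$.** Let $\xi_j$ be independent symmetric $p$-stable variables. As $p>1$, there is $0<\gamma<\infty$ with $\mathbb E|\sum a_j\xi_j|=\gamma(\sum|a_j|^p)^{1/p}$ for all scalars $a_j$. For $x_j\in\mathbb R^\tau$, apply (2.2) to $\sum\xi_jx_j$ and take expectations:
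$$\Big\|\Big(\sum|x_j|^p\Big)^{1/p}\Big\|_{L_1}\le K\Big\|\Big(\sum|Vx_j|^p\Big)^{1/p}\Big\|_{L_1}\le K\Big(\sum\|Vx_j\|_{L_p}^p\Big)^{1/p}.$$
So Lemma 2.3 applies, with $\theta=1/p$ and $M=K$, to the sums $\sum|x_j|^p$ with $\sum\|Vx_j\|_{L_p}^p\le1$. It gives a function $w>0$ on $[m]$ such that
$$\int w^{1/p}\le2K,\qquad\int|x|^pw^{1/p-1}\le K\|Vx\|_{L_p}^p\quad(x\in\mathbb R^\tau).$$
Remove from $\tau$ the at most $\epsilon m$ points where $w^{1/p}>2K/\epsilon$, and call the remainder $\sigma$. Then $|\sigma|\ge k-4\epsilon m$. For $x\in\mathbb R^\sigma$,
$$\|x\|_{L_p}\le2K\epsilon^{-(1-1/p)}\|Vx\|_{L_p}\le Cs^{-3}\epsilon^{-4}\|Tx\|_{L_p}.$$
Replacing $\epsilon$ by $\epsilon/4$ completes the proof. ∎

The proof avoids projections in $\ell_p$ because it never assembles $\sigma$ from small pieces. Almost all of the rank is captured at once in $L_2$, and each later step discards only a few coordinates. Step III uses $p\le2$ in an essential way: stable variables merge any number of bad vectors for the $L_p$ estimate into one bad vector for the $L_1$ estimate.

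Theorem 2.1 contains the fixed-proportion theorem. If $\|T\|\le1$ and $\mathbb E\|\sum\pm Te_i\|_p\ge dm^{1/p}$, projecting a random sign vector onto $F$ shows that $s_k(T)\ge d/2$ for $k\le d^2m/4$. It also shows that coordinate subspaces are almost as good as arbitrary ones.

**Corollary 2.5.** *Let $1\le p\le2$ and $\|T\|\le1$. Suppose that $\|Tx\|_p\ge d\|x\|_p$ on a $k$-dimensional subspace $E\subset\ell_p^m$. Then for $0<\epsilon<1$ there is $\sigma$ with $|\sigma|\ge k-\epsilon m$ on which $(Te_i)$ has lower estimate $cd^3\epsilon^6$.*

*Proof.* We may assume $k>\epsilon m$. Let $j=\lceil k-\epsilon m\rceil$ and $\operatorname{codim}F<j$. Then $\dim(E\cap F)>\epsilon m$, so an extreme point $x$ of $E\cap F\cap[-1,1]^m$ has more than $\epsilon m$ coordinates equal to $\pm1$. Since $\|x\|_2^2\le\|x\|_p^p$, we get
$$\|x\|_p/\|x\|_2\ge\|x\|_p^{1-p/2}\ge(\epsilon m)^{1/p-1/2}.$$
Thus $s_j(T)\ge d\epsilon^{1/2}$. Apply Theorem 2.1 and replace $\epsilon$ by $\epsilon/2$. ∎

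## 3. Local Theory of Separated Sequences

As in [4], a sequence $(f_i)_{i=1}^n$ is **separated** with constant $d$ if each $f_i$ is at distance at least $d$ from the span of the others. We call it **block separated** with constant $d$ if every $\tau\subset[n]$ admits a choice of signs for which
$$\operatorname{dist}\Big(\sum_{i\in\tau}\pm f_i,\ \operatorname{span}\{f_j:j\notin\tau\}\Big)\ge d|\tau|^{1/p}.$$
For $p=2$ the two conditions coincide, by the parallelogram law in the quotient space. So the next result is an extension of [4, Theorem 2.1].

**Theorem 3.1.** *Let $1\le p\le2$, and let $(f_i)_{i=1}^n\subset\ell_p^N$ have upper estimate $L$ and be block separated with constant $d$. For $0<\epsilon<1$ there is $\sigma$ with $|\sigma|\ge(1-\epsilon)n$ such that $(f_i)_{i\in\sigma}$ is an $\ell_p$-Riesz sequence with constant at most $C(L/d)^3\epsilon^{-9}$. Here $C$ is universal.*

*Proof.* Assume $L=1$ and $\epsilon<1/3$, and let $T$ be the synthesis operator. Put $k=\lceil(1-2\epsilon)n\rceil$ and let $\operatorname{codim}F<k$, so that $\dim F>2\epsilon n$.

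Apply Lemma 2.2 to the orthogonal projection onto $F$, and take adjoints. We obtain $\tau$ with $|\tau|>\epsilon n$ such that every $y\in\mathbb R^\tau$ equals $R_\tau x$ for some $x\in F$ with $\|x\|_2\le4\|y\|_2/\epsilon$. Let $y$ be the sign vector given by block separation. Then
$$\|Tx\|_p\ge d|\tau|^{1/p},\qquad\|x\|_2\le4|\tau|^{1/2}/\epsilon.$$
Hence $s_k(T)\ge d\epsilon^{3/2}/4$. Apply Theorem 2.1 and replace $\epsilon$ by $\epsilon/3$. ∎

For $p<2$, ordinary separation cannot replace block separation.

**Example 3.2.** Let $1\le p<2$ and let $n$ be a power of $2$. Let $(w_i)$ be the Walsh basis, normalized in $\ell_p^n$. Its biorthogonal functionals $w_i^*$ have norm $1$, and $\|\sum a_iw_i\|_p\le\|a\|_2\le\|a\|_p$. Consider the basis
$$f_i=e_i\oplus0,\qquad g_i=2e_i\oplus w_i$$
of $\ell_p^{2n}$. It has upper estimate $4$. Its biorthogonal functionals are $e_i\oplus(-2w_i^*)$ and $0\oplus w_i^*$, so it is separated with constant $1/3$. Moreover, every signed sum of $t$ distinct members has norm at least $(t/2)^{1/p}$.

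However, a subset with at least $(1+\delta)n$ members contains $j\ge\delta n$ pairs $f_i,g_i$. The sum of $g_i-2f_i$ over these pairs has norm at most $j^{1/2}$. So every lower estimate for the subset is at most $(\delta n)^{1/2-1/p}$.

For $p>2$ this example is unavailable, and separation is a much stronger condition.

**Theorem 3.3.** *Let $2<p<\infty$ and $0<\epsilon<1$. Let $(f_i)_{i=1}^n\subset\ell_p^N$ be separated with constant $d$, with $\|f_i\|_p\le1$ and synthesis matrix $T=(t_{li})$.*

*(a) If $N=n$, then some $(1-\epsilon)n$ of the vectors have lower estimate $c_p\,d\,\epsilon^{1/p}\log^{-2/p}(2n/\epsilon)$.*

*(b) Suppose, for some $0<\alpha<1$ and $D\ge1$, that the numbers $|t_{li}|^\alpha$ sum to at most $D$ along every row and every column. Then some $(1-\epsilon)n$ of the vectors form an $\ell_p$-Riesz sequence with constant depending only on $p,\alpha,D,d$ and $\epsilon$.*

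Both parts rest on a sampling lemma whose loss depends on the sparsity of a matrix rather than on its size.

**Lemma 3.4.** *Let $2\le p<\infty$, $\Delta\ge2$ and $0<\epsilon<1$. Let $G$ be a matrix with rows $g_1,\dots,g_n$ satisfying $\|g_i\|_q\le\eta$, and with at most $\Delta$ nonzero entries in each row and column. There is $\sigma\subset[n]$ with $|\sigma|\ge(1-\epsilon)n$ such that, for all $x$,*
$$\|R_\sigma Gx\|_p^p\le\frac{C_p}\epsilon\Big(\|R_{\sigma^c}Gx\|_p^p+\eta^p\log^2(\Delta/\epsilon)\,\|x\|_p^p\Big).$$

*Proof.* Assume $\eta=1$ and discard zero rows. Define $\Phi(w)_l=\operatorname{sign}(w_l)|w_l|^{q-1}$. A *word* of length $t$ is a multiset of $t$ signed rows. We denote both the word and its sum by $w$, and put
$$A(w)=\{i:|g_i(\Phi(w))|\ge16\}.$$

**Step I: Approximation by words.** We claim that every vector $u$ admits a word $w$ of length at most $\|u\|_p^p$ with
$$|g_i(u-\Phi(w))|\le4\quad\text{for all }i.\tag{3.1}$$
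The function $\Psi(w)=\langle u,w\rangle-\|w\|_q^q/q$ vanishes at $0$ and never exceeds $\|u\|_p^p/p$. The scalar function defining $\Phi$ is $(q-1)$-Hölder with constant at most $2$. Hence
$$\Psi(w+v)\ge\Psi(w)+\langle u-\Phi(w),v\rangle-2\|v\|_q^q.$$
If (3.1) fails at $i$, adding one of $\pm g_i$ to $w$ therefore increases $\Psi$ by at least $2$. Starting from the empty word proves the claim.

**Step II: The choice of $\sigma$.** Call two rows *adjacent* if their supports meet. Each row is adjacent to at most $\Delta^2$ rows, itself included. Call two rows *linked* if they are adjacent to a common row, and call a word *connected* if its rows are connected under linking.

Every word $w$ splits into connected components, and no row is adjacent to two different components. Since $\Phi$ acts coordinatewise, $A(w)$ is the disjoint union of the sets $A(w')$ over the components $w'$.

Fix $i$. A connected word of length $t$ with $i\in A(w)$ can be arranged on a rooted plane tree, with its root adjacent to $g_i$ and each child linked to its parent. There are at most $4^t$ such trees and at most $2\Delta^4$ signed rows available at each node. So there are at most $(8\Delta^4)^t$ such words.

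Form $J\subset[n]$ by including each index independently with probability $\epsilon/2$. Put $\lambda=4\log(32\Delta^4/\epsilon)$. Call a connected word of length $t$ *bad* if
$$|A(w)\cap J|<\tfrac\epsilon4|A(w)|-\lambda t.$$
This requires $\epsilon|A(w)|>4\lambda t$, so by Chernoff's inequality its probability is at most $e^{-\epsilon|A(w)|/16}\le e^{-\lambda t/4}$.

Let $J'$ be the union of the sets $A(w)$ over all bad words. Then $\mathbb P(i\in J')\le\sum_{t\ge1}(\epsilon/4)^t\le\epsilon/3$. Fix an outcome with $|J\cup J'|\le\epsilon n$, and let $\sigma$ be the complement of $J\cup J'$. Summing over the components that are not bad, we find that every word of length $t$ satisfies
$$|A(w)\cap\sigma|\le\frac4\epsilon\big(|A(w)\setminus\sigma|+\lambda t\big).\tag{3.2}$$

**Step III: Summing over levels.** Fix $x$ and $\delta\in2^{\mathbb Z}$. Let $u^\delta$ be the part of $x$ where $\delta/(8\Delta)\le|x_l|\le\Delta\delta$. Let $H_\delta$ be the set of rows whose support contains an $l$ with $|x_l|>\Delta\delta$. For $i\notin H_\delta$ we have $|g_i(x-u^\delta)|\le\delta/8$.

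Apply Step I to $32u^\delta/\delta$ to obtain a word $w$. For $i\notin H_\delta$,
$$|g_i(x)|\ge\delta\ \Longrightarrow\ i\in A(w)\ \Longrightarrow\ |g_i(x)|\ge\delta/4.$$
Thus (3.2) gives
$$\#\{i\in\sigma:|g_i(x)|\ge\delta\}\le\frac5\epsilon\Big(\#\{i\notin\sigma:|g_i(x)|\ge\delta/4\}+|H_\delta|+\lambda(32/\delta)^p\|u^\delta\|_p^p\Big).$$
Multiply by $\delta^p$ and sum over $\delta$. The lemma follows, because
$$\sum_\delta\delta^p|H_\delta|\le2\Delta^{1-p}\|x\|_p^p,\qquad\sum_\delta\|u^\delta\|_p^p\le(2\log_2\Delta+4)\|x\|_p^p.\qquad∎$$

*Proof of Theorem 3.3.* By the Hahn–Banach theorem there are $g_i\in\ell_q^N$ with $\|g_i\|_q\le1/d$ and $T^*g_i=e_i$. For (a), apply Lemma 3.4 to $G=T^{-1}$ with $\Delta=2n$. Evaluate its conclusion at $Tx$, where $x\in\mathbb R^\sigma$.

For (b), we use Schur's test repeatedly: a matrix whose absolute row and column sums are at most $M$ has norm at most $M$ on every $\ell_r$. In particular $\|T\|\le D$. In the rest of the proof, $C$ may depend on $p,\alpha,D,d,\epsilon$, but not on the parameter $R\ge1$ chosen at the end.

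Form a bipartite graph on the rows and columns of $T$. When $t_{li}\ne0$, join $l$ to $i$ by an edge of length $1+\log(1/|t_{li}|)$. Let $\beta=1+\log(2D)$. At each vertex, the sum of $e^{-\beta\cdot\text{length}}$ over its edges is at most $1/2$. Summing over paths shows that a ball of radius $r$ has at most $2e^{\beta r}$ vertices.

Put $\phi_i(v)=(1-\operatorname{dist}(i,v)/R)_+$ and $h_i(l)=\phi_i(l)g_i(l)$. Then
$$(e_i-T^*h_i)_j=\sum_l\big(\phi_i(j)-\phi_i(l)\big)t_{lj}\,g_i(l).$$
The coefficient of $g_i(l)$ has modulus at most $C|t_{lj}|^\alpha/R$, so $\|e_i-T^*h_i\|_q\le C/R$. The matrix $H$ with rows $h_i$ has norm at most $2e^{\beta R}/d$.

Let $\kappa=(\beta+1)/(1-\alpha)$. Write $T=T_1+T_2$, where $T_2$ contains the entries on edges longer than $\kappa R$. Then $\|T_2\|\le Ce^{-(\beta+1)R}$, and so $\|HT_2\|\le C/R$.

Consequently the rows of $G=I-HT_1$ have $\ell_q$-norm at most $C/R$. Each row and column of $G$ has at most $\Delta=2e^{\beta(1+\kappa)R}$ nonzero entries. Let $\sigma$ be given by Lemma 3.4. For $x\in\mathbb R^\sigma$ and $y=HT_1x$, we have $Gx=x-y$ and $R_{\sigma^c}Gx=-R_{\sigma^c}y$. Since $\log(\Delta/\epsilon)\le CR$,
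$$\|x\|_p\le\|y\|_p+\|R_\sigma Gx\|_p\le C\|y\|_p+CR^{2/p-1}\|x\|_p.$$
Also $\|y\|_p\le\|H\|\,\|Tx\|_p+CR^{-1}\|x\|_p$. As $p>2$, a sufficiently large $R$ gives $\|x\|_p\le Ce^{\beta R}\|Tx\|_p$. ∎

We do not know whether an upper estimate alone removes the logarithm in (a).

## 4. Local Theory of Frames

A sequence $(f_i)_{i=1}^m$ in an $n$-dimensional space $X$ is an **$\ell_p$-frame** with bounds $A,B$ if
$$A\|\varphi\|\le\big\|(\varphi(f_i))_{i=1}^m\big\|_q\le B\|\varphi\|\qquad(\varphi\in X^*).$$
In the terminology of [1], it is a $q$-frame for $X^*$. Equivalently, $\|T\|\le B$ and every $f\in X$ equals $Tx$ for some $x$ with $\|x\|_p\le\|f\|/A$. The **redundancy** is $m/n$. In Hilbert space, the norm hypotheses of [4, Theorem 4.3] bound the redundancy.

**Theorem 4.1.** *Let $1\le p\le2$. Let $(f_i)_{i=1}^m$ be an $\ell_p$-frame with bounds $A,B$ for an $n$-dimensional subspace $X$ of $\ell_p^N$, and suppose $m\le Rn$. For $0<\epsilon<1$ there is $\sigma$ with $|\sigma|\ge(1-\epsilon)n$ such that $(f_i)_{i\in\sigma}$ is an $\ell_p$-Riesz sequence with constant at most*
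$$C(B/A)^6(R/\epsilon)^7,$$
*where $C$ is universal.*

*Proof.* Assume $B=1$. Put $k=\lceil(1-\epsilon)n\rceil$ and $\beta=(\epsilon A/(10R))^2$. We claim that $s_k(T)\ge A\sqrt\beta/4$.

Otherwise there is $F$ of codimension less than $k$ on which
$$\|Tx\|_p\le\tfrac14A\sqrt\beta\;m^{1/p-1/2}\|x\|_2.$$
Let $Y=X/T(F^\perp)$, with quotient map $\pi$. Then $\dim Y>\epsilon n$, and the displayed bound holds for $\|\pi Tx\|$ for every $x\in\mathbb R^m$.

Every vector of norm at most $A$ in $Y$ has the form $\pi Tx$ with $\|x\|_p\le1$. Write $x=x'+x''$, where $x'$ consists of the $\lfloor\beta m\rfloor$ largest coordinates of $x$. Then $\|x''\|_2\le(\beta m)^{1/2-1/p}$, so $\|\pi Tx''\|\le A/4$.

The possible vectors $x'$ have an $A/4$-net in $\ell_p^m$ with at most $(9e/(A\beta))^{\beta m}$ elements. That many balls of radius $A/2$ therefore cover the ball of radius $A$ in $Y$. Comparing volumes,
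$$\epsilon n\log2<\beta m\log\frac{9e}{A\beta}\le5Rn\sqrt{\beta/A}\le\frac{\epsilon n}2,$$
a contradiction.

Thus $s_k(T)\ge\epsilon A^2/(40R)$. Apply Theorem 2.1 with $\epsilon/R$ in place of $\epsilon$, and then replace $\epsilon$ by $\epsilon/2$. ∎

If $P$ is a projection on $\ell_p^m$, then $(Pe_i)$ is an $\ell_p$-frame for its range, with bounds $1$ and $\|P\|$. Together with duality, this gives the following.

**Corollary 4.2.** *Let $X$ be a $K$-complemented subspace of $\ell_p^m$ of dimension $n\ge m/R$, and let $0<\epsilon<1$. If $1\le p\le2$, then $X$ has a subspace of dimension $k\ge(1-\epsilon)n$ at Banach–Mazur distance at most $C(KR/\epsilon)^7$ from $\ell_p^k$. If $2\le p\le\infty$, then $X$ has such a quotient.*

The results of [3] give some proportion depending on $K$ and $R$. Johnson and Schechtman [11] show that $X$ itself is close to $\ell_p^n$ when it has a complement that is Euclidean or of small dimension. We do not decide whether this holds for every $X$ in Corollary 4.2.

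## 5. Frames Containing No Large Riesz Sequence

For $p>2$, Theorem 4.1 fails for every prescribed proportion, even for frames of redundancy two.

**Theorem 5.1.** *Let $2<p\le\infty$, $0<\delta<1$ and $0<\gamma<\frac23(\frac12-\frac1p)$. There is a constant $K$ such that, for arbitrarily large $n$, the space $\ell_p^n$ has an $\ell_p$-frame $(f_i)_{i=1}^{2n}$ with bounds $\frac12$ and $K$, with $1\le\|f_i\|_p\le K$, and with the following property. Every $\sigma$ with $|\sigma|\ge\delta n$ supports a vector $x\ne0$ such that*
$$\Big\|\sum_{i\in\sigma}x_if_i\Big\|_p\le Kn^{-\gamma}\|x\|_p.$$

We use the graphs of Lubotzky, Phillips and Sarnak [12]. For each prime $r\equiv1\pmod4$, they give $(r+1)$-regular bipartite graphs with arbitrarily many vertices $n$ on each side and girth at least $\frac43\log_rn-1$. Their $n\times n$ biadjacency matrices have second singular value at most $2\sqrt r$.

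*Proof.* Put $\theta=\delta^2/400$. Fix a prime $r\equiv1\pmod4$ so large that $\theta r\ge2$ and
$$\frac2\theta\,r^{-2(1/2-1/p)}\le r^{-3\gamma}.\tag{5.1}$$
Let $M_1$ be the biadjacency matrix of one of these graphs, with $n$ large. The graph has a perfect matching, with permutation matrix $\Pi$. Put $M_2=M_1-\Pi$, and let the frame consist of the columns of $M_1$ and $M_2$.

The synthesis operator has norm at most $2(r+1)$. Every $y$ can be written as
$$y=M_1\Pi^{-1}y-M_2\Pi^{-1}y,$$
so the lower frame bound is at least $1/2$.

A set of at least $\delta n$ frame vectors contains a set $S$ of at least $\delta n/2$ columns of a single matrix $M\in\{M_1,M_2\}$. The graph of $M$ is $d$-regular with $d\in\{r,r+1\}$, and it satisfies the same girth bound. The second singular value of $M$ is at most $2\sqrt r+1\le3\sqrt d$.

**Step I: There is a nonempty $S_0\subset S$ such that every row adjacent to $S_0$ has at least $\theta d$ neighbors in $S_0$.**

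As long as some row has at least one but fewer than $\theta d$ neighbors in the current set, delete those neighbors. Suppose this process exhausts $S$. Consider the first time at which at least $\delta n/8$ columns have been deleted. For large $n$, the remaining set $S'$ has at least $\delta n/4$ elements. The set $U$ of rows used so far has at least $\delta n/(8\theta d)$ elements, and no edge joins $U$ to $S'$.

The singular value bound gives
$$\frac dn|U||S'|\le3\sqrt{d|U||S'|},$$
so $|U||S'|\le9n^2/d$. This forces $\theta\ge\delta^2/288$, a contradiction.

**Step II: A vector supported on a tree.**

Fix $i_0\in S_0$, and let $h$ be the largest integer for which the girth exceeds $4h+2$. Then $h\ge\frac13\log_rn-2$, and the ball of radius $2h+1$ about $i_0$ is a tree, which we root at $i_0$.

Set $x_{i_0}=1$. Suppose that $x_i$ has been defined at a column $i\in S_0$ of depth $2j<2h$. Each child row $l$ of $i$ has $m_l\ge\theta d-1$ children in $S_0$. Give each of them the value $-x_i/m_l$. This makes $(Mx)_l=0$. Set all remaining coordinates of $x$ equal to zero.

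Let $x^{(j)}$ be the part of $x$ at depth $2j$. Each column has at most $d$ child rows, so by (5.1),
$$\|x^{(j+1)}\|_p\le d^{1/p}(\theta d-1)^{-1/q}\|x^{(j)}\|_p\le r^{-3\gamma}\|x^{(j)}\|_p.$$
The vector $Mx$ is supported on the rows of depth $2h+1$, and its value at such a row is the value of $x$ at the parent column. Therefore
$$\|Mx\|_p\le d^{1/p}r^{-3\gamma h}\le d^{1/p}r^{6\gamma}n^{-\gamma},$$
while $\|x\|_p\ge1$. ∎

The synthesis operator of this frame is bounded below on the $n$-dimensional subspace $\{(y,-y)\}$. So Corollary 2.5 also fails for every $p>2$.

The same $2n$ vectors form an $\ell_s$-frame with bounds $\frac12$ and $K$ for every $1\le s\le\infty$. For $s\le2$, Theorem 4.1 finds $(1-\epsilon)n$ of them with bounded Riesz constant. The proof shows where the threshold comes from. Each generation of the tree multiplies the $\ell_s$-norm by about $d^{2/s-1}$, which is small for large $d$ exactly when $s>2$.
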